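\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\olp}{{\overline{p}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cok}{\operatorname{coker}}
\newcommand{\bv}{\operatorname{bv}}
\newcommand{\flux}{\operatorname{fl}}

\begin{document}

\title[The Hodge Theorem for Intersection Space Cohomology]{A Short Proof of the Hodge Theorem for Intersection Space Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banagl and Hunsicker identified the intersection space cohomology of a two-strata pseudomanifold having a product link bundle with a space of extended weighted $L^2$ harmonic forms for a fibred scattering metric. We prove their theorem directly, without intersection cohomology, parametrices or asymptotic expansions. A single application of the Lax--Milgram lemma classifies the extended harmonic forms by their de Rham class and their flux at infinity. The argument works for every metric in the quasi-isometry class and needs no orientations.
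\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Poincar\'e duality generally fails for the ordinary cohomology of a singular space. The intersection homology of Goresky and MacPherson \cite{GM} restores it, and Cheeger \cite{Ch} showed that for many spaces the middle perversity groups are represented by $L^2$ harmonic forms. Banagl's intersection spaces \cite{Ba1} restore duality in another way, by modifying the space near its singularities, and they lead to different groups. A de Rham model $HI^*_{\dR,\olp}$ for these groups was constructed in \cite{Ba2}, and Banagl and Hunsicker \cite{BH} found the corresponding Hodge theorem. We give a short, self-contained proof of that theorem.

The setting is that of \cite{BH}. Let $X$ be a compact pseudomanifold with one smooth singular stratum $\Sigma$ and with link bundle $Y=L\times\Sigma$. Its regular part $M=X-\Sigma$ is the interior of a compact manifold with boundary $Y$ and boundary defining function $x$. A product type fibred scattering metric is a metric on $M$ that equals
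\[
\frac{dx^2}{x^4}+g_\Sigma+\frac{g_L}{x^2}
\]
for small $x$. Given a metric $g$ and a weight $c\in\R$, let $\delta$ be the formal adjoint of $d$ in $x^cL^2_g$. The \emph{extended harmonic forms} are the elements of
\[
\calH^*_{ext}(M,g,c)=\{\omega\in\Omega^*(M)\mid (d+\delta)\omega=0,\ \omega\in x^{c-\epsilon}L^2_g\text{ for all }\epsilon>0\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{BH}}]\label{hodge}
Let $X$ be a compact Thom--Mather stratified pseudomanifold whose singular set is a smooth stratum $\Sigma$ with product link bundle $L\times\Sigma\to\Sigma$, and let $l=\dim L$. For every integer valued perversity $\olp$ and every associated product type fibred scattering metric $g$ on $M$, there is an isomorphism of graded vector spaces
\[
HI^*_{\dR,\olp}(X)\cong\calH^*_{ext}\Big(M,g,\frac{l-1}{2}-\olp(l+1)\Big).
\]
\end{thm}

The proof in \cite{BH} is the only earlier one that we know. It first expresses $HI$ through the intersection cohomology, for two adjacent perversities, of a second space, the conifold transition of $X$. It then changes the metric conformally and applies Hunsicker's extended Hodge theorem for fibred cusp metrics \cite{Hu}. That theorem rests on the computation of weighted cohomology in \cite{HHM}, and on Fredholm and regularity theorems obtained from the parametrix of \cite{GH} in the pseudodifferential calculus of \cite{MM}. None of these results is used here.

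Our strategy is to compare both sides with the ordinary cohomology of $M$. Throughout, put
\[
k=l-\olp(l+1),\qquad c=\frac{l-1}{2}-\olp(l+1).
\]
Split $H^*(Y)=H^*(L)\otimes H^*(\Sigma)$ as $H^*_{<k}(Y)\oplus H^*_{\geq k}(Y)$ according to the degree in $L$. Restriction to $Y$, followed by projection, gives maps and finite dimensional spaces
\[
\res^j:H^j(M)\to H^j_{<k}(Y),\qquad A^j=\ker\res^j,\qquad Q^j=\cok\res^j.
\]
It is almost immediate from the definition that $HI^j_{\dR,\olp}(X)\cong A^j\oplus Q^{j-1}$ (Lemma \ref{lem.hi}). On the analytic side, a closed and coclosed $j$-form $\omega$ has a de Rham class $[\omega]$ and a \emph{flux} $\flux(\omega)$. The flux is the functional
\begin{equation}\label{equ.flux}
\eta\longmapsto\int_{\{x=x_0\}}\eta\wedge x^{-2c}*\omega\qquad(x_0\text{ small})
\end{equation}
on $H^{j-1}_{<k}(Y)$. These two invariants classify the extended harmonic forms.

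\begin{thm}\label{classflux}
Let $X$ and $\olp$ be as in Theorem \ref{hodge}, and let $g$ be any smooth metric on $M$ that is quasi-isometric to a product type fibred scattering metric. Then extended harmonic forms are closed and coclosed, and
\[
\calH^j_{ext}(M,g,c)\longrightarrow A^j\oplus(Q^{j-1})^*,\qquad\omega\longmapsto([\omega],\flux(\omega)),
\]
is an isomorphism for every $j$.
\end{thm}

Theorem \ref{hodge} thus holds for all such metrics. They include the metrics of \cite[Definition 2.1]{BH} for the product splitting of $TY$, where the metric on the link may vary along $\Sigma$. By comparison, the perturbations of the model metric treated in \cite{Hu} vanish like $x^2$ at the boundary.

The difficulty in Theorem \ref{classflux} is that extended harmonic forms need not lie in $x^cL^2_g$, so orthogonal projection does not directly produce them. We correct multiplication by $x^{\pm\epsilon}$, by a term of relative size $O(\epsilon)$, so that it preserves exact forms (Lemma \ref{lem.T}). The pairing between exact forms of weights $c-\epsilon$ and $c+\epsilon$ then becomes a small perturbation of an inner product, and is therefore perfect (Proposition \ref{prop.perfect}). This gives existence and uniqueness together.

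Several of the ideas have precedents. Describing extended harmonic forms by two kinds of cohomological data goes back to the case of cylindrical ends (\cite{APS}, \cite[Section 6.4]{Me}), and \cite{Hu} does this for fibred cusps. Carron \cite{Ca} uses the Hodge decomposition of the cross-sections to construct weighted primitives in his study of reduced $L^2$ cohomology. Prescribing fluxes, and correcting a cut-off test field so that it keeps a differential constraint, are familiar from the Stokes equations in domains with outlets (\cite{He}, \cite{LS}). Treating conjugation by a weak weight as a small perturbation is the idea of Combes and Thomas \cite{CT}.

\medskip
\textbf{General Notation.}
Coefficients are real, and forms are smooth unless they are introduced as elements of a Hilbert space. The subscript $\cpt$ indicates compact support, and ``near infinity'' means outside a compact subset of $M$. A \emph{twisted} form takes values in the orientation line bundle $o$; the Hodge star exchanges ordinary and twisted forms. If $M$ is oriented, the word may be ignored. Besides the Hodge and K\"unneth theorems for closed manifolds, we use three textbook facts.
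\begin{itemize}
\item \emph{Poincar\'e duality} \cite[Theorem 7.8]{BT}. With $n=\dim M$, integration pairs $H^j(M)$ perfectly with $H^{n-j}_\cpt(M;o)$, and $H^j_\cpt(M)$ perfectly with $H^{n-j}(M;o)$.
\item \emph{Elliptic regularity.} A distributional solution of $(d+\delta)\omega=0$ is smooth.
\item \emph{The Lax--Milgram lemma.} Let $a$ be a bounded bilinear form on a Hilbert space with $a(\sigma,\sigma)\geq\kappa\|\sigma\|^2$ for some $\kappa>0$. Then every bounded linear functional equals $a(\sigma,\cdot)$ for a unique $\sigma$.
\end{itemize}

\section{The End of the Regular Part and Weighted Norms}\label{sec.notation}

Fix a closed tubular neighborhood of $\Sigma$ with cone coordinate $x\in[0,1]$. In the coordinate $r=1/x$, its regular part is the \emph{end}
\[
E=[1,\infty)\times Y\subset M,
\]
with projection $\pi:E\to Y$. Our only assumption on the smooth metric $g$ is that on $E$ it lies between two positive constant multiples of $dr^2+r^2g_L+g_\Sigma$.

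\subsection{Forms on the Cross-Section}
Give $Y$ the fixed metric $g_L+g_\Sigma$, with $L^2$ inner product $(\cdot,\cdot)_Y$ and norm $|\cdot|_Y$. A form $u$ on $Y$ is the orthogonal sum of its components $u_i$ of degree $i$ along $L$. The Laplacian of $Y$ preserves the $L$-degree, and hence so do the harmonic projection and the Green operator $G$. We identify $H^*(Y)$ with the space of harmonic forms. Then $H^*_{<k}(Y)$ and $H^*_{\geq k}(Y)$ are orthogonal complements.

The operator $K=\delta_YG$ is bounded on $L^2$ and continuous on smooth forms. It provides primitives, and it lowers the $L$-degree by zero or one. Thus
\begin{equation}\label{equ.K}
d_YKu=u\ \text{ for exact }u,\qquad |(Ku)_i|_Y\leq C\big(|u_i|_Y+|u_{i+1}|_Y\big)\ \text{ for all }u.
\end{equation}

If a form $\beta$ on $M$ is closed near infinity, let $\beta_\infty\in H^*(Y)$ be the class of its restriction to $\{r\}\times Y$ for large $r$. Near infinity, $\beta-\pi^*\beta_\infty$ has a primitive, which a cutoff extends to $M$. So, after subtracting an exact form on $M$ from $\beta$, we may assume that
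\begin{equation}\label{equ.normal}
\beta=\pi^*\beta_\infty\quad\text{near infinity}.
\end{equation}
The same holds for twisted forms.

\subsection{Weighted Norms}
Call a smooth function on $M$ \emph{radial} if it depends only on $r$ in $E$ and equals $1$ outside $(2,\infty)\times Y$. Fix a positive radial function $\rho$ with $\rho=r$ near infinity. For $R\geq2$, fix radial cutoffs $0\leq\chi_R\leq1$ with $\chi_R=1$ for $r\leq R$, $\chi_R=0$ for $r\geq2R$, and $|\chi_R'|\leq C/R$. Put
\[
\langle\alpha,\beta\rangle=\int_Mx^{-2c}g(\alpha,\beta)\,\mathrm{dvol}_g,\qquad
\|\omega\|^2=\langle\omega,\omega\rangle,\qquad\|\omega\|_s=\|\rho^s\omega\|.
\]
The Hilbert space with norm $\|\cdot\|_s$ is $L^2_s=x^{c+s}L^2_g$, and $|\langle\alpha,\beta\rangle|\leq\|\alpha\|_{-s}\|\beta\|_s$.

On $E$ write $\omega=u+dr\wedge v$, where the \emph{tangential part} $u$ and the \emph{normal part} $v$ are $r$-dependent forms on $Y$. In the model metric, the length of a form of $L$-degree $i$ scales like $r^{-i}$ and the volume element like $r^l$. Since $2c+l=2k-1$, the contribution of $E$ to $\|\omega\|_s^2$ is bounded above and below by positive constant multiples of
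\begin{equation}\label{equ.norm}
\sum_i\int_1^\infty\big(|u_i|_Y^2+|v_i|_Y^2\big)\,r^{2(k-i+s)}\,\frac{dr}{r}.
\end{equation}

\section{De Rham Cohomology for $HI$}

We recall the definition from \cite{Ba2} and \cite[Section 6.2]{BH}. The cotruncation $\tau_{\geq k}\Omega^*(L)$ is the subcomplex of $\Omega^*(L)$ that is zero below degree $k$, consists of the coclosed forms in degree $k$, and contains all forms of higher degree. Let
\[
F=\tau_{\geq k}\Omega^*(L)\otimes\Omega^*(\Sigma)\subset\Omega^*(Y).
\]

\begin{defn}
$HI^*_{\dR,\olp}(X)$ is the cohomology of the complex
\[
\Omega I^*_\olp(M)=\{\omega\in\Omega^*(M)\mid\omega|_E\in\pi^*F\}.
\]
\end{defn}

The following lemma is a form of the Mayer--Vietoris sequence in \cite[Lemma 6.1]{BH}, whose proof is credited there to Chriestenson.

\begin{lemma}\label{lem.hi}
There is an exact sequence $0\to Q^{j-1}\to HI^j_{\dR,\olp}(X)\to A^j\to0$.
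\end{lemma}

\begin{proof}
Smooth forms on the closed end $E$ extend to $M$, so
\[
0\to\Omega I^*_\olp(M)\to\Omega^*(M)\to\Omega^*(E)/\pi^*F\to0
\]
is exact. By the Hodge decomposition on $L$, the cotruncation has cohomology $\bigoplus_{i\geq k}H^i(L)$. By the K\"unneth theorem, $H^*(F)\to H^*(E)=H^*(Y)$ is therefore injective with image $H^*_{\geq k}(Y)$. Hence the quotient complex has cohomology $H^*_{<k}(Y)$, and the long exact sequence reads
\[
H^{j-1}(M)\xrightarrow{\res}H^{j-1}_{<k}(Y)\to HI^j_{\dR,\olp}(X)\to H^j(M)\xrightarrow{\res}H^j_{<k}(Y).\qedhere
\]
\end{proof}

\section{Exact Forms and Weights}

Fix a degree $j$. Let $\calB$ be the space of compactly supported exact $j$-forms on $M$; their primitives need \emph{not} have compact support. Let $\calB_s$ be the closure of $\calB$ in $L^2_s$. For a radial function $f$ and a form $\omega$ with tangential part $u$, define
\[
T_f\omega=f\omega+df\wedge Ku.
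\]
Here $K$ acts on each cross-section, and the second term is extended by zero to $M$. Note that $T_f\omega$ has compact support if $f$ or $\omega$ does.

\begin{lemma}\label{lem.T}
The operators $T_f$ preserve exact forms and satisfy $T_{f_1}T_{f_2}=T_{f_1f_2}$. Moreover, with $C_s$ independent of $f$ and $\omega$,
\begin{equation}\label{equ.error}
\|df\wedge Ku\|_s\leq C_s\,\|rf'(r)\,\omega\|_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=d\beta$, and let $b$ be the tangential part of $\beta$, so that $u=d_Yb$. By (\ref{equ.K}), $w(r)=b(r)-Ku(r)$ is a closed form on $Y$ for every $r$. Hence
\[
T_f\omega=d(f\beta)-df\wedge w=d\Big(f\beta-\int_1^rf'(t)\,w(t)\,dt\Big).
\]
The integral vanishes for $r\leq2$ and so extends by zero to $M$. Thus $T_f\omega$ is exact. The product formula is the Leibniz rule, since $T_{f_2}\omega$ has tangential part $f_2u$. Finally, for $r\geq1$, (\ref{equ.K}) gives
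\[
r^{-i}|(Ku)_i|_Y\leq Cr\,\big(r^{-i}|u_i|_Y+r^{-i-1}|u_{i+1}|_Y\big),
\]
and inserting this into (\ref{equ.norm}) yields (\ref{equ.error}).
\end{proof}

We use the lemma twice, first with $f$ a cutoff and then with $f$ a power of $\rho$.

\begin{lemma}\label{lem.closure}
A smooth $j$-form $\omega\in L^2_s$ lies in $\calB_s$ if and only if it is exact.
\end{lemma}

\begin{proof}
If $\omega$ is exact, then $T_{\chi_R}\omega\in\calB$. These forms converge to $\omega$ in $L^2_s$ by (\ref{equ.error}), because $r\chi_R'$ is uniformly bounded and vanishes for $r\leq R$. Conversely, a limit of exact forms is closed as a distribution, and it integrates to zero against every closed, compactly supported twisted form. If it is smooth, it is therefore exact by Poincar\'e duality.
\end{proof}

\begin{prop}\label{prop.perfect}
There is $\epsilon_0\in(0,1]$ such that the following holds for $0<\epsilon<\epsilon_0$. For every $\|\cdot\|_\epsilon$-bounded linear functional $\phi$ on $\calB$, there is a unique $\sigma\in\calB_{-\epsilon}$ with
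\[
\langle\sigma,\xi\rangle=\phi(\xi)\quad\text{for all }\xi\in\calB.
\]
\end{prop}

\begin{proof}
Put $S\omega=d(\log\rho)\wedge Ku$. By (\ref{equ.error}) with $f=1+\log\rho$, there is $\epsilon_0\in(0,1]$ with $\|S\omega\|\leq\|\omega\|/\epsilon_0$ for all $\omega$. By Lemma \ref{lem.T}, the operator
\[
U_s=T_{\rho^{-s}}=\rho^{-s}(1-sS)
\]
maps $\calB$ bijectively to itself, with inverse $U_{-s}$. For $|s|<\epsilon_0$, the norm $\|U_s\xi\|_s=\|(1-sS)\xi\|$ is equivalent to $\|\xi\|$, so $U_s$ extends to an isomorphism $\calB_0\to\calB_s$. The bounded bilinear form
\[
a(\sigma_0,\xi)=\langle U_{-\epsilon}\sigma_0,U_\epsilon\xi\rangle=\langle(1+\epsilon S)\sigma_0,(1-\epsilon S)\xi\rangle
\]
on $\calB_0$ satisfies
\[
a(\xi,\xi)=\|\xi\|^2-\epsilon^2\|S\xi\|^2\geq(1-\epsilon^2/\epsilon_0^2)\,\|\xi\|^2.
\]
For $\sigma=U_{-\epsilon}\sigma_0$, the required equation is $a(\sigma_0,\cdot)=\phi\circ U_\epsilon$. It has a unique solution by the Lax--Milgram lemma.
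\end{proof}

\section{Classes and Fluxes}

We now read off $A^j$ and $Q^{j-1}$ from the exponents in (\ref{equ.norm}). In this section, $0<\epsilon<1$.

\begin{lemma}\label{lem.class}
A class in $H^j(M)$ has a smooth representative in $L^2_{-\epsilon}$ if and only if it lies in $A^j$.
\end{lemma}

\begin{proof}
The integral $\int_1^\infty r^{2(k-i-\epsilon)}\,dr/r$ is finite exactly when $i\geq k$. Let $\alpha$ be closed, with tangential part $u$. The harmonic projection of $u(r)$ is $\alpha_\infty$ for all $r$, so $|u_i(r)|_Y\geq|(\alpha_\infty)_i|_Y$. If $\alpha\in L^2_{-\epsilon}$, then (\ref{equ.norm}) forces $(\alpha_\infty)_i=0$ for $i<k$, that is, $[\alpha]\in A^j$. Conversely, for a class in $A^j$, a representative satisfying (\ref{equ.normal}) lies in $L^2_{-\epsilon}$.
\end{proof}

A primitive $\beta$ of an element of $\calB$ is closed near infinity, and it is unique up to a closed form on $M$. So there is a well-defined boundary value map
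\[
\bv:\calB\to Q^{j-1},\qquad\bv(d\beta)=\text{the class of the $H^{j-1}_{<k}(Y)$-component of }\beta_\infty.
\]
It is surjective, as one sees from the forms $\xi_\eta=d\big((1-\chi_2)\pi^*\eta\big)$ with $\eta\in H^{j-1}(Y)$.

\begin{lemma}\label{lem.flux}
A linear functional $\phi$ on $\calB$ factors through $\bv$ if and only if it vanishes on $d\Omega^{j-1}_\cpt(M)$ and is $\|\cdot\|_\epsilon$-bounded.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is bounded and vanishes on $d\Omega^{j-1}_\cpt(M)$, and let $\bv(d\beta)=0$. After subtracting a closed form from $\beta$, we may assume by (\ref{equ.normal}) that $\beta=\pi^*\eta$ near infinity, with $\eta\in H^{j-1}_{\geq k}(Y)$. For large $R$, (\ref{equ.norm}) gives
\[
|\phi(d\beta)|=|\phi(d\beta-d(\chi_R\beta))|\leq C\,\|d\chi_R\wedge\pi^*\eta\|_\epsilon=O(R^{\epsilon-1}).
\]
Hence $\phi(d\beta)=0$, and $\phi$ factors through $\bv$.

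Conversely, suppose that $\phi$ factors through $\bv$. Then it vanishes on $d\Omega^{j-1}_\cpt(M)$, and so defines a functional on a subspace of $H^j_\cpt(M)$. By Poincar\'e duality, $\phi(\xi)=\int_M\xi\wedge\gamma$ for some closed twisted form $\gamma$. By (\ref{equ.normal}) we may take $\gamma=\pi^*(*_Y\zeta)$ for $r\geq R_0$, with $\zeta\in H^{j-1}(Y)$. For $\eta\in H^{j-1}_{\geq k}(Y)$, Stokes' theorem gives
\[
0=\phi(\xi_\eta)=\pm(\eta,\zeta)_Y,
\]
so $\zeta\in H^{j-1}_{<k}(Y)$. If $v$ is the normal part of $\xi$, then $\phi(\xi)$ is the integral of $\xi\wedge\gamma$ over a fixed compact set plus $\pm\sum_{i<k}\int_{R_0}^\infty(v_i,\zeta_i)_Y\,dr$. By (\ref{equ.norm}) and the Cauchy--Schwarz inequality,
\[
\int_1^\infty|v_i|_Y\,dr\leq C\,\|\xi\|_\epsilon\Big(\int_1^\infty r^{2(i+1-k-\epsilon)}\,\frac{dr}{r}\Big)^{1/2}.
\]
The last integral is finite for $i<k$, so $\phi$ is bounded.
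\end{proof}

\section{The Hodge Theorem for $HI$}

Let $\calH_\epsilon$ be the space of smooth solutions of $(d+\delta)\omega=0$ in $L^2_{-\epsilon}$, possibly of mixed degree. These spaces increase with $\epsilon$, and $\calH^*_{ext}(M,g,c)=\bigcap_{\epsilon>0}\calH_\epsilon$. The usual cutoff argument on complete manifolds applies to them.

\begin{lemma}\label{lem.closed}
For $0<\epsilon<1$, every $\omega\in\calH_\epsilon$ is closed and coclosed. In particular, $\calH_\epsilon$ is the direct sum of its subspaces $\calH^j_\epsilon$ of $j$-forms.
\end{lemma}

\begin{proof}
Since $\delta d\omega=-\delta^2\omega=0$, we have
\[
0=\langle d(\chi_R^2\omega),d\omega\rangle=\|\chi_R\,d\omega\|^2+2\langle d\chi_R\wedge\omega,\chi_R\,d\omega\rangle.
\]
Thus $\|\chi_R\,d\omega\|\leq2\|d\chi_R\wedge\omega\|\leq CR^{\epsilon-1}\|\omega\|_{-\epsilon}\to0$ as $R\to\infty$. So $d\omega=0$, and then $\delta\omega=0$.
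\end{proof}

\subsection{Proof of Theorem \ref{classflux}}

Let $0<\epsilon<\epsilon_0$ and $\omega\in\calH^j_\epsilon$. By Lemmas \ref{lem.closed} and \ref{lem.class}, $[\omega]\in A^j$. The functional $\langle\omega,\cdot\rangle$ on $\calB$ is $\|\cdot\|_\epsilon$-bounded, and it vanishes on $d\Omega^{j-1}_\cpt(M)$ because $\delta\omega=0$. By Lemma \ref{lem.flux}, it equals $\flux(\omega)\circ\bv$ for a unique $\flux(\omega)\in(Q^{j-1})^*$. Evaluating on $\xi_\eta$ and applying Stokes' theorem shows that this is the flux (\ref{equ.flux}). We obtain a linear map
\[
\Phi:\calH^j_\epsilon\to A^j\oplus(Q^{j-1})^*,\qquad\Phi(\omega)=([\omega],\flux(\omega)).
\]

The map $\Phi$ is injective. Indeed, if $[\omega]=0$, then $\omega\in\calB_{-\epsilon}$ by Lemma \ref{lem.closure}. If also $\flux(\omega)=0$, then $\omega=0$ by the uniqueness in Proposition \ref{prop.perfect}.

For surjectivity, take a class in $A^j$ and a functional $\lambda\in(Q^{j-1})^*$. By Lemma \ref{lem.class}, the class has a representative $\alpha\in L^2_{-\epsilon}$. By Lemma \ref{lem.flux}, the functional $\lambda\circ\bv-\langle\alpha,\cdot\rangle$ is $\|\cdot\|_\epsilon$-bounded. Proposition \ref{prop.perfect} therefore gives $\sigma\in\calB_{-\epsilon}$ such that $\omega=\alpha+\sigma$ satisfies
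\[
\langle\omega,\xi\rangle=\lambda(\bv\xi)\quad\text{for all }\xi\in\calB.
\]
Taking $\xi\in d\Omega^{j-1}_\cpt(M)$ shows that $\delta\omega=0$ as a distribution. Also $d\omega=0$, since $\sigma$ is a limit of closed forms. By elliptic regularity, $\omega\in\calH^j_\epsilon$. Now $\sigma=\omega-\alpha$ is smooth, hence exact by Lemma \ref{lem.closure}, and so $\Phi(\omega)=([\alpha],\lambda)$.

The definition of $\Phi$ does not involve $\epsilon$, and $\Phi$ maps each of the nested spaces $\calH^j_\epsilon$, $0<\epsilon<\epsilon_0$, bijectively onto the same target. These spaces therefore coincide, and they equal their intersection $\calH^j_{ext}(M,g,c)$. \qed

\subsection{Proof of Theorem \ref{hodge}}

Choose a splitting of the sequence in Lemma \ref{lem.hi} and an inner product on the finite dimensional space $Q^{j-1}$. Then, by Theorem \ref{classflux},
\[
HI^j_{\dR,\olp}(X)\cong A^j\oplus Q^{j-1}\cong A^j\oplus(Q^{j-1})^*\cong\calH^j_{ext}(M,g,c)
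\]
for every $j$. By Lemma \ref{lem.closed}, the spaces on the right sum to $\calH^*_{ext}(M,g,c)$. \qed

\subsection{Example}

Both summands occur in the example of \cite[Section 7.2]{BH}. There $M=\R\times S^1\times T^2$ carries the metric $dt^2+(1+t^2)\,d\theta^2+g_{T^2}$, the link is $S^1$, and $\Sigma$ consists of two copies of $T^2$. For $\olp(2)=0$ we have $k=1$ and $c=0$. The map $\res$ kills $d\theta\wedge H^*(T^2)$ and embeds $H^*(T^2)$ diagonally in $H^*_{<1}(Y)=H^*(T^2)\oplus H^*(T^2)$. Hence $A^j\cong H^{j-1}(T^2)\cong Q^{j-1}$, which gives the dimensions $0,2,4,2,0$ found in \cite{BH}. The extended harmonic forms are spanned by $d\theta\wedge\mu$ and $(1+t^2)^{-1/2}dt\wedge\mu$, with $\mu$ harmonic on $T^2$. Those of the first kind are detected by their classes. Those of the second kind are exact, and are detected by their fluxes.

\end{document}
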